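\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On the Uniqueness of the Lorentz--Finsler Geometry of
Contactomorphism Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a convexity theorem for the adjoint action of the
contactomorphism group of a closed connected contact manifold. If
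$\alpha$ and $\beta$ are contact forms and $\beta$ has the smaller
volume, then the Reeb field of $\beta$ is a finite convex combination
of conjugates of the Reeb field of $\alpha$. It follows that the
Lorentz--Finsler metric given by the contact volume is, up to scale,
the only bi-invariant one, and that there is no bi-invariant Finsler
metric. This answers two questions of Abbondandolo, Benedetti and
Polterovich, in all dimensions and with no continuity assumption.
\end{abstract}

\section{Introduction and Main Results}

The contactomorphism group of a closed contact manifold carries no
bi-invariant analogue of Hofer's metric, since every bi-invariant
distance on it is discrete~\cite{FPR}. It does carry a bi-invariant
field of cones, studied by Eliashberg and Polterovich~\cite{EP}, which
plays the role of a causal structure. Abbondandolo, Benedetti and
Polterovich~\cite{ABP} discovered that the contact volume turns this
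causal structure into a bi-invariant Lorentz--Finsler geometry.

The aim of this paper is to prove that the group has no other geometry
of this kind: the cone is unique up to sign, and the metric is unique
up to scale. We begin by recalling the setting. Background on contact
geometry can be found in~\cite{G}.

Let $(M,\xi)$ be a closed connected co-oriented contact manifold of
dimension $2n-1$, and let $G$ be the identity component of its group of
contactomorphisms. Fix a contact form $\alpha$ defining $\xi$ and its
co-orientation, and let $\mu$ be the measure given by
$\alpha\wedge(d\alpha)^{n-1}$. The map $X\mapsto\alpha(X)$ identifies
the Lie algebra of contact vector fields with $\cA=C^\infty(M)$. Under
this identification the adjoint action, that is, the push-forward of
vector fields, becomes
$$ g_*H=(\lambda_g H)\circ g^{-1},\qquad\text{where }\
   g^*\alpha=\lambda_g\,\alpha . $$
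The word \emph{invariant} will always refer to this action of $G$, and
$\cO(H)$ denotes the orbit of $H$. The positive functions form an open
invariant convex cone $\cA^+$. A function $H\in\cA^+$ corresponds to
the Reeb field of the form $\alpha/H$, whose volume is
$\int_M H^{-n}d\mu$. Hence
\begin{equation}\label{eq-V}
 V(H)=\Bigl(\int_M H^{-n}\,d\mu\Bigr)^{-1/n}
\end{equation}
is an invariant function on $\cA^+$. We extend it by zero to the
non-negative functions that vanish somewhere.

A \emph{bi-invariant Lorentz--Finsler metric} is given by an invariant
function $\cA^+\to(0,\infty)$ that is positively $1$-homogeneous and
concave. A \emph{bi-invariant Finsler metric} is given by an invariant
function on $\cA$ that is positively $1$-homogeneous, convex, and
positive away from the origin. The definitions in~\cite{ABP} contain
further requirements of regularity and strictness, which we shall not
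need. The following is known.

\begin{theorem}[Abbondandolo--Benedetti--Polterovich
{\cite[Sections D and E]{ABP}}]\label{thm-ABP}
The function $V$ is a bi-invariant Lorentz--Finsler metric. When $M$ is
the circle, it is the only one up to a constant factor. There is no
$C^0$-continuous bi-invariant Finsler metric. For the standard spheres
and real projective spaces, there is no $C^\infty$-continuous one
either.
\end{theorem}

Uniqueness on the circle holds because $G$ acts transitively on the
rays of $\cA^+$. In higher dimensions the orbit of $H$ remembers the
whole Reeb dynamics, and there is an infinite-dimensional family of
homogeneous invariant functions. Moreover, the linear group
${\rm Sp}(2n)$ has essentially different bi-invariant Lorentz--Finsler
metrics once $n\geq2$, see~\cite[Remark B.2]{ABP}. Two problems were
left open as Questions D.4 and D.6 of~\cite{ABP}.

\medskip
\noindent{\bf Question I:} If $\dim M>1$, are there bi-invariant
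Lorentz--Finsler metrics other than the multiples of $V$, and can they
be classified?

\medskip
\noindent{\bf Question II:} Is there a contact manifold whose
contactomorphism group admits a bi-invariant Finsler metric?

\medskip
We answer both by computing convex hulls of adjoint orbits. Below,
$\conv$ denotes the set of \emph{finite} convex combinations, and no
closure is taken.

\begin{theorem}\label{thm-main}
Let $(M,\xi)$ be a closed connected co-oriented contact manifold, and
let $0\neq H\in\cA$.
\begin{enumerate}
\item[(i)] If $H>0$, then
$\ \conv\cO(H)=\cO(H)\cup\{K\in\cA^+ \,|\, V(K)>V(H)\}$.
\item[(ii)] If $H\geq0$ and $H$ has a zero, then
$\ \cA^+\subset\conv\cO(H)\subset\overline{\cA^+}$.
\item[(iii)] If $H$ changes sign, then $\ \conv\cO(H)=\cA$.
\end{enumerate}
\end{theorem}

The case $H\leq0$ is obtained by a change of sign. Since the theorem
produces finite combinations, it applies to functions on $\cA$ with no
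regularity at all.

\begin{corollary}\label{cor-metrics}
(i) Every concave invariant function $\cA^+\to\R$ is a non-decreasing
function of $V$. In particular, every bi-invariant Lorentz--Finsler
metric is a constant multiple of $V$.

(ii) Every convex invariant function $\cA\to\R$ is constant. In
particular, there is no bi-invariant Finsler metric.
\end{corollary}

The causal structure is unique as well.

\begin{corollary}\label{cor-sets}
Let $\cC\subset\cA$ be an invariant convex set other than $\emptyset$,
$\{0\}$ and $\cA$. Then, after possibly replacing $\cC$ by $-\cC$,
there is $c\geq0$ such that
$$ \{K\geq0 \,|\, V(K)>c\}\subset\cC\subset\{K\geq0 \,|\, V(K)\geq c\}. $$
In particular, $\pm\cA^+$ are the only non-empty proper open invariant
convex cones.
\end{corollary}

We record two further consequences. The first is an approximate Moser
theorem for contact forms, in the spirit of Katok's approximation lemma
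for Hamiltonian diffeomorphisms~\cite{Ka}.

\begin{corollary}\label{cor-Moser}
Let $\beta$ be a contact form defining the co-oriented structure $\xi$,
with the same volume as $\alpha$. Then there are $g_k\in G$ with
$g_k^*\beta=\rho_k\alpha$, where $\rho_k\to1$ in $L^n(\mu)$ and
$1/\rho_k\to1$ in $L^1(\mu)$.
\end{corollary}

The second rules out unitary representations of positive energy. Its
hypotheses are modelled on the action of $\cA$ on the smooth vectors of
a unitary representation of $G$, or of the universal cover of $G$.
Projective representations are not covered.

\begin{corollary}\label{cor-rep}
Assume $\dim M\geq3$. Let $A$ be a linear map from $\cA$ to the
symmetric operators on a complex inner product space $\cD$, with
$[A(F),A(K)]=iA(\{F,K\})$, where $\{\cdot,\cdot\}$ is the Lie bracket
of $\cA$. Suppose that for each $g\in G$ there is a unitary
automorphism $U_g$ of $\cD$ with $A(g_*F)=U_gA(F)U_g^{-1}$ for all $F$.
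If $A(H)$ is bounded below for some $H\neq0$, then $A=0$.
\end{corollary}

\begin{remark}\label{rmk-number}
The number of summands in Theorem~\ref{thm-main}(i) cannot be bounded
in terms of $V(H)$ and $V(K)$, and the convergence in
Corollary~\ref{cor-Moser} cannot be made uniform. In the Appendix we
deduce both facts from Gromov's non-squeezing theorem.
\end{remark}

Our approach comes from the work of Buhovsky and Ostrover~\cite{BO} on
the uniqueness of Hofer's metric. To control all invariant norms at
once, they introduce the extremal one generated by finitely many
orbits, and they bound it by the uniform norm by averaging conjugates.
Lempert~\cite{L} extended this automatic $C^0$-continuity to convex
invariant functions, working with distributions, and Buhovsky and
Stoki\'c~\cite{BS} removed the continuity assumption of~\cite{BO} by
replacing limits with finite sums. These papers concern Hamiltonian
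groups. That the techniques of~\cite{OW,BO,L} might bear on Question II
was suggested in~\cite{ABP}.

Theorem~\ref{thm-main} can be viewed as a contact counterpart of
Kostant's convexity theorem~\cite{Ko}, and of the results of
Vinberg~\cite{V} and Paneitz~\cite{P} on invariant cones in simple Lie
algebras. In infinite dimensions, see~\cite{BFR} for area-preserving
maps of the annulus, and~\cite{N} for invariant cones of vector fields
on the circle and their relation to unitary representations. For full
diffeomorphism groups, a theorem similar to Corollary~\ref{cor-rep} is
due to Janssens and Niestijl~\cite{JN}.

\medskip
\noindent{\bf Structure of the paper:} Section~\ref{sec-outline}
explains the plan of the argument. Section~\ref{sec-approx} computes the
closed convex hulls of the orbits, and Section~\ref{sec-proof} removes
the closure. The corollaries are derived in Section~\ref{sec-cor}.

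\medskip
\noindent{\bf Notations:} The space $\cA$ carries the
$C^\infty$-topology, and a \emph{distribution} is a continuous linear
functional on it. We write $R$ for the Reeb field of $\alpha$. The
contact vector field of $F\in\cA$ is
\begin{equation}\label{eq-X}
 X_F=FR+Z_F,\qquad\text{where }\ \alpha(Z_F)=0,\quad
 i_{Z_F}d\alpha=(RF)\,\alpha-dF,
\end{equation}
and its flow is $\phi_F^t$. At each point $Z_F$ depends linearly on
$dF$, and $Z_FK=d\alpha(Z_F,Z_K)=-Z_KF$. From
$L_{X_F}\alpha=(RF)\alpha$ one gets
\begin{equation}\label{eq-bracket}
 \dv_\mu X_F=n\,RF,\qquad
 \{F,K\}:=\alpha([X_F,X_K])=X_FK-(RF)K .
\end{equation}
Moreover,
\begin{equation}\label{eq-ad}
 \tfrac{d}{dt}\,(\phi_F^{-t})_*K=(\phi_F^{-t})_*\{F,K\}.
\end{equation}
A \emph{Darboux chart} is a connected chart with coordinates
$(x_j,y_j,z)$, $1\leq j\leq n-1$, in which $\alpha=dz-\sum y_j\,dx_j$.
In such a chart $\mu$ is a constant multiple of Lebesgue measure, and
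\begin{equation}\label{eq-frame}
 R=\partial_z,\qquad Z_{x_j}=\partial_{y_j},\qquad
 Z_{y_j}=-\partial_{x_j}-y_j\partial_z .
\end{equation}

\section{Outline of the Proof}\label{sec-outline}

The main case of Theorem~\ref{thm-main} is $H>0$. Let $\cC(H)$ be the
closed convex hull of $\cO(H)$, and consider its gauge
$$ V_{H,\min}(K)=\sup\{t>0 \,|\, K\in t\,\cC(H)\}. $$
This is the concave counterpart of the maximal norm of~\cite{BO}. Every
continuous bi-invariant Lorentz--Finsler metric $W$ satisfies
$W\geq W(H)\,V_{H,\min}$, and the problem is to identify this single
function. There are three steps.

\medskip
\noindent{\bf Monotonicity:} Averaging over a finite-dimensional family
of contactomorphisms preserves $\cC(H)$ and is a smoothing operator. So
it suffices to test $\cC(H)$ against smooth densities. Contact
dilations show that a smooth density which is bounded below on the
orbit is non-negative. Consequently $\cC(H)$ is stable under the
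addition of non-negative functions, and $V_{H,\min}$ is monotone. As
in~\cite{BO}, a function defined by means of the $C^\infty$-topology
turns out to be $C^0$-continuous.

\medskip
\noindent{\bf Identifying the gauge:} A continuous concave function has
a supporting functional at each point $K$. By invariance, this
functional attains its minimum over $\cO(K)$ at $K$. The first
variation says only that it is invariant under the Reeb flow of $K$.
The second variation, tested on rapidly oscillating Hamiltonians,
forces it to be a multiple of the differential of $V$. Hence
$V_{H,\min}/V$ is constant. This step takes the place of the
decomposition into small cubes in~\cite{BO}. A similar use of high
frequencies occurs in Rouchon's analysis of Arnold's stability
criterion in three dimensions~\cite{Ro}.

\medskip
\noindent{\bf Passing to finite sums:} A convex set with non-empty
interior contains the interior of its closure. To find an interior
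point of $\conv\cO(H)$, we choose $P_1,\dots,P_N\in\cO(H)$ whose
$1$-jets span at every point. The derivative of
$(g_1,\dots,g_N)\mapsto\sum (g_i)_*P_i$ then has an explicit right
inverse, and the Nash--Moser theorem applies.

\section{An Approximate Version of the Main Result}\label{sec-approx}

Here we establish Theorem~\ref{thm-main} up to closure.

\begin{definition}
For $H\in\cA$, let $\cC(H)$ be the closure of $\conv\cO(H)$ in $\cA$.
For $H,K\in\cA^+$, set
$$ V_{H,\min}(K)=\sup\{t>0 \,|\, K\in t\,\cC(H)\}. $$
\end{definition}

Each $g_*$ is linear and continuous, so $\cC(H)$ is an invariant convex
set.

\begin{theorem}\label{thm-approx}
Let $0\neq H\in\cA$.
\begin{enumerate}
\item[(i)] If $H>0$, then $V_{H,\min}=V/V(H)$ and
$\cC(H)=\{K\in\cA^+ \,|\, V(K)\geq V(H)\}$.
\item[(ii)] If $H\geq0$ and $H$ has a zero, then
$\cC(H)=\overline{\cA^+}$.
\item[(iii)] If $H$ changes sign, then $\cC(H)=\cA$.
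\end{enumerate}
\end{theorem}

For $K\in\cA^+$, the differential of $V$ at $K$ is the distribution
$$ \ell_K(F)=V(K)^{n+1}\int_M F\,K^{-n-1}\,d\mu . $$
Note that $\ell_K(K)=V(K)$. Theorem~\ref{thm-approx} rests on two
propositions, which are proved in Subsections~\ref{sub-monotone}
and~\ref{sub-variation}, and on an elementary lemma.

\begin{proposition}\label{prop-monotone}
Suppose that $H\in\cA$ is positive at some point. If $K\in\cC(H)$ and
$K'\in\cA$ satisfies $K'\geq K$, then $K'\in\cC(H)$.
\end{proposition}

\begin{proposition}\label{prop-variation}
Let $K\in\cA^+$, and let $u$ be a distribution such that
$u(g_*K)\geq u(K)$ for all $g\in G$. Then $u$ is a constant multiple of
$\ell_K$.
\end{proposition}

\begin{lemma}\label{lem-closed}
If $K\geq0$ has a zero, then $V(K+\epsilon)\to0$ as $\epsilon\to0^+$.
For each $c>0$, the set $\{K\in\cA^+ \,|\, V(K)\geq c\}$ is convex and
closed in $\cA$.
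\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem-closed}]
If $K\geq0$ and $K(p)=0$, then $K\leq Cr^2$, where $r$ is the distance
to $p$. Since $\dim M=2n-1$, this gives $\int K^{-n}d\mu=\infty$, and
the first claim follows by monotone convergence. The set in the second
claim is defined by $\int K^{-n}d\mu\leq c^{-n}$, so it is convex. A
limit of its elements is non-negative, and satisfies the same
inequality by Fatou's lemma. By the above, such a limit has no zeros.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm-approx}]
In the first three steps $H>0$, and we abbreviate $W=V_{H,\min}$.

\medskip
\noindent{\bf Step I (Properties of the gauge):}
Lemma~\ref{lem-closed} gives
\begin{equation}\label{eq-easy}
 \cC(H)\subset\{K\in\cA^+ \,|\, V(K)\geq V(H)\}.
\end{equation}
By Proposition~\ref{prop-monotone}, $K\in t\,\cC(H)$ whenever
$K\geq tH$. Therefore
$$ 0<\min_M\,(K/H)\leq W(K)\leq V(K)/V(H), $$
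and in particular $W(H)=1$. The function $W$ is invariant and
positively $1$-homogeneous. It is superadditive, hence concave, because
$s\,\cC(H)+t\,\cC(H)=(s+t)\,\cC(H)$ for $s,t>0$. By
Proposition~\ref{prop-monotone} it is monotone. Thus
$|K'-K|\leq\epsilon K$, with $\epsilon<1$, implies
$|W(K')-W(K)|\leq\epsilon W(K)$, and so $W$ is continuous.

\medskip
\noindent{\bf Step II (Supporting functionals):} Fix $K\in\cA^+$. As
$W$ is concave and continuous on the open convex set $\cA^+$, the
Hahn--Banach theorem provides a distribution $u$ with
$$ W(F)\leq W(K)+u(F-K)\qquad\text{for all }F\in\cA^+ . $$
The choice $F=tK$, for all $t>0$, yields $u(K)=W(K)$. The choice
$F=g_*K$ yields $u(g_*K)\geq u(K)$. By
Proposition~\ref{prop-variation}, $u$ is a multiple of $\ell_K$, and
evaluation at $K$ determines the factor. We obtain
\begin{equation}\label{eq-support}
 W(F)\leq\frac{W(K)}{V(K)}\,\ell_K(F)\qquad\text{for all }F,K\in\cA^+ .
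\end{equation}

\noindent{\bf Step III (The positive case):} Given $K\in\cA^+$, put
$K_t=(1-t)H+tK$, $v(t)=V(K_t)$ and $q(t)=W(K_t)/v(t)$, for $t\in[0,1]$.
The function $v$ is smooth and positive, so by Taylor's formula
$$ \ell_{K_s}(K_t)=v(s)+(t-s)v'(s)\leq v(t)\bigl(1+C(t-s)^2\bigr), $$
with $C$ independent of $s$ and $t$. Now~\eqref{eq-support} gives
$q(t)\leq q(s)(1+C(t-s)^2)$. Since $s$ and $t$ can be interchanged,
$|\log q(t)-\log q(s)|\leq C(t-s)^2$. Hence $q$ is constant, that is,
$W(K)=V(K)/V(H)$.

Because $\cC(H)$ is closed, it contains $K/W(K)$. If $V(K)\geq V(H)$,
then $K\geq K/W(K)$, and so $K\in\cC(H)$ by
Proposition~\ref{prop-monotone}. Together with~\eqref{eq-easy}, this
proves (i).

\medskip
\noindent{\bf Step IV (The remaining cases):} Let $H$ be as in (ii).
Clearly $\cC(H)\subset\overline{\cA^+}$. Given $K\in\cA^+$, use
Lemma~\ref{lem-closed} to choose $\epsilon>0$ with
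$V(H+\epsilon)\leq V(K/2)$. By (i), some convex combination
$\sum t_i(g_i)_*(H+\epsilon)$ is so close to $K/2$ that it is smaller
than $K$. The action preserves pointwise inequalities, so
$\sum t_i(g_i)_*H\leq K$. Proposition~\ref{prop-monotone} gives
$K\in\cC(H)$, which proves (ii).

If $H$ changes sign, then Proposition~\ref{prop-monotone} applies both
to $H$ and to $-H$. Thus $\cC(H)$ is stable under adding and under
subtracting non-negative functions. Every element of $\cA$ is a
difference of two such functions, and (iii) follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-monotone}}\label{sub-monotone}

By the Hahn--Banach theorem, $\cC(H)$ is the intersection of the closed
half-spaces that contain it. So let $u$ be a distribution with
$u\geq c$ on $\cC(H)$, for some $c\in\R$. It suffices to show that
$u(F)\geq0$ for every $F\geq0$.

\medskip
\noindent{\bf Step I (Averaging):} By~\eqref{eq-X}, contact vector
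fields span every tangent space. In particular $G$ acts transitively on
$M$. Choose $F_1,\dots,F_m$ such that the fields $X_{F_i}$ span at each
point, and set $g_s=\phi_{F_1}^{s_1}\circ\dots\circ\phi_{F_m}^{s_m}$
for $s\in\R^m$. For some $\epsilon_0>0$, the map
\begin{equation}\label{eq-submersion}
 \{|s|<\epsilon_0\}\times M\to M\times M,\qquad
 (s,p)\mapsto(p,g_s(p))
\end{equation}
is a submersion. For $0<\epsilon<\epsilon_0$, take a smooth probability
density $\kappa_\epsilon$ supported in $\{|s|\leq\epsilon\}$, and
define
$$ S_\epsilon F=\int (g_s^{-1})_*F\;\kappa_\epsilon(s)\,ds
   =\int \frac{F\circ g_s}{\lambda_{g_s}}\;\kappa_\epsilon(s)\,ds . $$
The map $s\mapsto(g_s^{-1})_*F$ is continuous with values in $\cA$.
Hence $S_\epsilon F\to F$ in $\cA$ as $\epsilon\to0$. For the same
reason $S_\epsilon F$ is a limit in $\cA$ of Riemann sums that are
convex combinations of elements of $\cO(F)$, as in the averaging
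argument of~\cite{BO}. Therefore $S_\epsilon$ preserves $\cC(H)$.

The push-forward of a smooth compactly supported density under a
submersion is smooth. Applying this to~\eqref{eq-submersion} and to the
density $\lambda_{g_s}(p)^{-1}\kappa_\epsilon(s)\,ds\,d\mu(p)$, we find
$k_\epsilon\in C^\infty(M\times M)$ with
$S_\epsilon F(p)=\int k_\epsilon(p,p')F(p')\,d\mu(p')$. Consequently
$$ u(S_\epsilon F)=\int_M u_\epsilon F\,d\mu,\qquad\text{where }\
   u_\epsilon(p')=u\bigl(k_\epsilon(\cdot,p')\bigr). $$
The function $u_\epsilon$ is smooth, and
\begin{equation}\label{eq-lower}
 \int_M u_\epsilon\; g_*H\,d\mu\geq c\qquad\text{for all }g\in G .
\end{equation}

\noindent{\bf Step II (Dilations):} We claim that $u_\epsilon\geq0$.
Suppose that $u_\epsilon(p)<0$. By transitivity, after replacing $H$ by
another element of its orbit we have $H(p)>0$. Choose $\delta>0$ and a
Darboux chart $B$ centered at $p$, on which $u_\epsilon<-\delta$ and
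$H>\delta$. The field
$$ E=\sum_j(x_j\partial_{x_j}+y_j\partial_{y_j})+2z\,\partial_z $$
satisfies $L_E\alpha=2\alpha$. Cutting off its Hamiltonian, we obtain a
contact flow $h_t$, compactly supported in $B$, whose generator equals
$E$ on a Euclidean ball $B'\subset B$ centered at $p$. For $t\geq0$ we
have $h_{-t}(B')\subset B'$, and so
$$ (h_t)_*H=e^{2t}\,H\circ h_{-t}\geq\delta e^{2t}\qquad\text{on }B'. $$
In addition, $(h_t)_*H$ is positive on $B$ and equals $H$ outside $B$.
It follows that
$$ \int_M u_\epsilon\,(h_t)_*H\,d\mu\leq
   \int_{M\setminus B}u_\epsilon H\,d\mu-\delta^2e^{2t}\mu(B'), $$
which contradicts~\eqref{eq-lower} for large $t$. The claim is proved.

For $F\geq0$ we now have
$u(F)=\lim_{\epsilon\to0}\int u_\epsilon F\,d\mu\geq0$. \qed

\subsection{Proof of Proposition~\ref{prop-variation}}\label{sub-variation}

The statement concerns contact vector fields, and does not depend on
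the choice of $\alpha$. After replacing $\alpha$ by $\alpha/K$, we may
assume that $K=1$. We must then show that $u$ is a constant multiple of
$\mu$.

\medskip
\noindent{\bf Step I (The two variations):} For every $F\in\cA$, the
smooth function $t\mapsto u\bigl((\phi_F^{-t})_*1\bigr)$ has a minimum
at $t=0$. By~\eqref{eq-ad}, its first two derivatives there are the
values of $u$ on
$$ \{F,1\}=-RF\qquad\text{and}\qquad
   \{F,\{F,1\}\}=(RF)^2-F\,R(RF)-Z_F(RF). $$
The vanishing of the first derivative reads
\begin{equation}\label{eq-first}
 u(RF)=0\qquad\text{for all }F\in\cA .
\end{equation}
Applied to the function $F\cdot RF$, this gives
$-u(F\,R(RF))=u((RF)^2)$. Since the second derivative is non-negative,
\begin{equation}\label{eq-second}
 Q(F):=u\bigl(2(RF)^2-Z_F(RF)\bigr)\geq0\qquad\text{for all }F\in\cA .
\end{equation}

\noindent{\bf Step II (Oscillating Hamiltonians):} We claim that for
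all $a,\varphi\in\cA$,
\begin{equation}\label{eq-osc}
 Q(a\cos\varphi)+Q(a\sin\varphi)
 =Q(a)+u\bigl(2a^2(R\varphi)^2-Z_\varphi(a^2R\varphi)\bigr).
\end{equation}
Extend $F\mapsto Z_F$ complex linearly, and put $F=ae^{i\varphi}$. The
left-hand side is the value of $u$ on
$2|RF|^2-{\rm Re}\,Z_{\bar F}(RF)$. We have
$$ RF=b\,e^{i\varphi}\ \text{ with }\ b=Ra+ia\,R\varphi,\qquad
   Z_{\bar F}=e^{-i\varphi}(Z_a-iaZ_\varphi). $$
Thus $|RF|^2=(Ra)^2+a^2(R\varphi)^2$. Using $Z_\varphi\varphi=0$ and
$Z_a\varphi=-Z_\varphi a$, we also get
$$ Z_{\bar F}(RF)=Z_ab-ia\,Z_\varphi b-ib\,Z_\varphi a . $$
The real part of this expression is
$$ Z_a(Ra)+a\,Z_\varphi(a\,R\varphi)+a\,(R\varphi)\,Z_\varphi a
   =Z_a(Ra)+Z_\varphi(a^2R\varphi), $$
and~\eqref{eq-osc} follows.

Replace $\varphi$ by $k\varphi$ in~\eqref{eq-osc}, divide by $k^2$, and
let $k\to\infty$. In view of~\eqref{eq-second},
\begin{equation}\label{eq-symbol}
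 u\bigl(2a^2(R\varphi)^2-Z_\varphi(a^2R\varphi)\bigr)\geq0
 \qquad\text{for all }a,\varphi\in\cA .
\end{equation}

\noindent{\bf Step III (Conclusion):} Let $a$ be compactly supported in
a Darboux chart $B$, let $\psi$ be one of the coordinates $x_j,y_j$,
and let $s\in\R$. Choose $\varphi\in\cA$ equal to $z+s\psi$ near the
support of $a$. There $R\varphi=1$, so~\eqref{eq-symbol} becomes
$$ u\bigl(2a^2-Z_z(a^2)\bigr)-s\,u\bigl(Z_\psi(a^2)\bigr)\geq0 . $$
As $s$ is arbitrary, $u(Z_\psi(a^2))=0$. Any $f\in C_c^\infty(B)$ can
be written as $\frac14(\chi+f)^2-\frac14(\chi-f)^2$, where
$\chi\in C_c^\infty(B)$ equals $1$ on the support of $f$. Hence
$u(Z_\psi f)=0$ for all such $f$. By~\eqref{eq-frame},
$$ u(\partial_{y_j}f)=0,\qquad
   u\bigl(\partial_{x_j}f+\partial_z(y_jf)\bigr)=0 . $$
Combined with~\eqref{eq-first}, this shows that all first partial
derivatives of the distribution $u$ vanish in $B$. So $u$ is a constant
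multiple of $\mu$ in each Darboux chart. The constants agree on
overlaps, and $M$ is connected. \qed

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

The passage from limits to finite sums is provided by the next
statement, which is proved in Subsection~\ref{sub-interior}.

\begin{proposition}\label{prop-interior}
For every $0\neq H\in\cA$, the set $\conv\cO(H)$ has non-empty interior
in $\cA$.
\end{proposition}

\begin{proof}[\bf Proof of Theorem~\ref{thm-main}]
In a topological vector space, a convex set with non-empty interior has
the same interior as its closure. By Proposition~\ref{prop-interior},
every open subset of $\cA$ contained in $\cC(H)$ therefore lies in
$\conv\cO(H)$. By Theorem~\ref{thm-approx}, this applies to the open
sets $\{K\in\cA^+ \,|\, V(K)>V(H)\}$, $\cA^+$ and $\cA$ in the three
respective cases. This gives (ii), (iii), and the inclusion $\supset$
in (i).

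For the opposite inclusion, let $K=\sum t_iH_i$ be a convex combination
with $t_i>0$ and $H_i\in\cO(H)$. If all the $H_i$ coincide, then
$K\in\cO(H)$. Otherwise the strict convexity of $t\mapsto t^{-n}$ gives
$\int K^{-n}d\mu<\int H^{-n}d\mu$, that is, $V(K)>V(H)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-interior}}\label{sub-interior}

We use the surjective form of the Nash--Moser theorem.

\begin{theorem}[Hamilton {\cite[Part III, Theorem 1.1.3]{H}}]
\label{thm-NM}
Let $\mathcal E$ and $\mathcal E'$ be tame Fr\'echet spaces, let
$U\subset\mathcal E$ be open, and let $\cP:U\to\mathcal E'$ be a smooth
tame map. Suppose that there is a smooth tame map
$\cR:U\times\mathcal E'\to\mathcal E$, linear in the second variable,
such that $D\cP(f)\,\cR(f,F)=F$ for all $f\in U$ and
$F\in\mathcal E'$. Then $\cP(U)$ is open.
\end{theorem}

To verify its hypotheses we need only the following facts
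from~\cite[Part II, Sections 1.3 and 2.1--2.3]{H}. For a closed
manifold $M$, the spaces $C^\infty(M)^N$ are tame. Nonlinear
differential operators, the composition $(F,g)\mapsto F\circ g$, and
the inversion in ${\rm Diff}(M)$ are smooth tame maps. Finally,
composites of smooth tame maps are smooth tame.

Write $j^1F=(F,dF)$ for the $1$-jet of $F$, a section of
$J^1M=\R\times T^*M$. Call a finite family of functions \emph{spanning}
if its $1$-jets span $J^1_pM$ for every $p\in M$. This is an open
condition.

\begin{lemma}\label{lem-span}
If $H\neq0$, then $\cO(H)$ contains a spanning family.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem-span}]
Fix $p\in M$, and let $L\subset J^1_pM$ be the span of the jets of all
elements of $\cO(H)$. By transitivity there is $P\in\cO(H)$ with
$P(p)\neq0$, and then $X_P(p)\neq0$. By~\eqref{eq-ad}, the subspace $L$
contains the jet of $\{P,Y\}=X_PY-(RP)Y$ for every $Y\in\cA$. In a flow
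box of $X_P$ around $p$, the equation $\{P,Y\}=F$ is a linear ordinary
differential equation, so it is solvable near $p$ for every $F$. Hence
$L=J^1_pM$. The lemma follows from the compactness of $M$.
\end{proof}

\begin{lemma}\label{lem-inverse}
Let $Q_i,c_i\in\cA$, $1\leq i\leq N$, satisfy $\sum c_iQ_i=0$ and
$\sum c_i\,dQ_i=\alpha$. Then
$$ \sum_i\{Q_i,c_iF\}=-(n+1)F\qquad\text{for every }F\in\cA . $$
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem-inverse}]
The assumptions give $\sum c_i\,RQ_i=1$, and then~\eqref{eq-X} gives
$\sum c_iX_{Q_i}=0$. Taking the divergence of the last identity and
using~\eqref{eq-bracket}, we find $\sum X_{Q_i}c_i=-n$. Therefore
\[
 \sum_i\{Q_i,c_iF\}
 =F\sum_i X_{Q_i}c_i+\sum_i c_i\,X_{Q_i}F-F\sum_i c_i\,RQ_i
 =-(n+1)F. \qedhere
\]
\end{proof}

We now turn to the proposition itself.

\medskip
\noindent{\bf Step I (A chart on the group):} We recall the standard
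parametrization of contactomorphisms by functions. Equip
$M\times M\times\R$ with the contact form
$\widehat\alpha=\pi_2^*\alpha-e^\tau\pi_1^*\alpha$, where $\tau$ is the
last coordinate. The submanifold $\{(p,p,0)\}$ is Legendrian. By the
Legendrian neighborhood theorem~\cite[Section 2.5]{G}, there is an open
embedding $\Xi$ of a neighborhood of the zero section of $J^1M$ into
$M\times M\times\R$, with
$$ \Xi(0_p)=(p,p,0),\qquad \Xi^*\widehat\alpha=\theta\,\alpha_{\rm can}. $$
Here $\theta$ is a nowhere vanishing function, and
$\alpha_{\rm can}=d\zeta-\lambda_{\rm can}$, where $\zeta$ is the
$\R$-coordinate of $J^1M$ and $\lambda_{\rm can}$ is the Liouville form
of $T^*M$.

For $f$ in a small convex $C^2$-neighborhood of $0\in\cA$, write
$\Xi\circ j^1f=(a_f,b_f,\tau_f)$. Then $a_f$ and $b_f$ are
diffeomorphisms of $M$, and $b_f^*\alpha=e^{\tau_f}a_f^*\alpha$. So
$g_f=b_f\circ a_f^{-1}$ is a contactomorphism. The path $g_{tf}$ joins
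it to the identity, and hence $g_f\in G$. For $P\in\cA$,
\begin{equation}\label{eq-action}
 (g_f)_*P=\bigl(e^{\tau_f}\,P\circ a_f\bigr)\circ b_f^{-1}.
\end{equation}

Vary $f$ in a direction $\dot f$, and denote the induced variations by
dots. Let $Y$ be the Hamiltonian of the contact vector field
$\dot g_f\circ g_f^{-1}$. Differentiating $b_f=g_f\circ a_f$, we obtain
\begin{equation}\label{eq-Y}
 Y\circ b_f=\alpha(\dot b_f)-e^{\tau_f}\alpha(\dot a_f)
 =\widehat\alpha(\dot a_f,\dot b_f,\dot\tau_f)=\theta(j^1f)\,\dot f .
\end{equation}
The variation of $(g_f)_*P$ equals $\{(g_f)_*P,\,Y\}$.

\medskip
\noindent{\bf Step II (A right inverse):} By Lemma~\ref{lem-span}, fix
a spanning family $P_1,\dots,P_N\in\cO(H)$. For $f=(f_1,\dots,f_N)$ in
an open neighborhood $U$ of $0\in\cA^N$, set
$$ Q_i(f)=(g_{f_i})_*P_i,\qquad \cP(f)=\sum_{i=1}^NQ_i(f). $$
The assignments $f_i\mapsto a_{f_i},b_{f_i},\tau_{f_i}$ are nonlinear
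differential operators. By~\eqref{eq-action} and the facts quoted
above, the maps $Q_i$ and $\cP$ are smooth tame. By~\eqref{eq-Y},
\begin{equation}\label{eq-DP}
 D\cP(f)\dot f=\sum_i\{Q_i(f),Y_i\},\qquad
 Y_i=\bigl(\theta(j^1f_i)\,\dot f_i\bigr)\circ b_{f_i}^{-1}.
\end{equation}

Shrink $U$ so that the family $Q_i(f)$ is spanning for all $f\in U$.
The bundle map $T_f:M\times\R^N\to J^1M$ that sends the $i$-th basis
vector to $j^1Q_i(f)$ is then onto. Fix a bundle metric on $J^1M$, and
define
$$ \bigl(c_1(f),\dots,c_N(f)\bigr)=T_f^*(T_fT_f^*)^{-1}(0,\alpha). $$
These functions satisfy $\sum c_i(f)\,j^1Q_i(f)=(0,\alpha)$, which is
the hypothesis of Lemma~\ref{lem-inverse}. They are obtained from the
$Q_i(f)$ by a nonlinear differential operator of first order, so they
are smooth tame in $f$. Consequently the map
$\cR:U\times\cA\to\cA^N$ with components
$$ \cR_i(f,F)=-\frac{\bigl(c_i(f)\,F\bigr)\circ b_{f_i}}
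                    {(n+1)\,\theta(j^1f_i)} $$
is smooth tame, and linear in $F$. For $\dot f=\cR(f,F)$,
formula~\eqref{eq-DP} gives $Y_i=-c_i(f)F/(n+1)$, and
Lemma~\ref{lem-inverse} yields $D\cP(f)\dot f=F$.

By Theorem~\ref{thm-NM}, the non-empty set $\frac1N\cP(U)$ is open. It
is contained in $\conv\cO(H)$. \qed

\section{Proofs of the Corollaries}\label{sec-cor}

\begin{proof}[\bf Proof of Corollary~\ref{cor-metrics}]
Let $W:\cA^+\to\R$ be concave and invariant, and let $H,K\in\cA^+$
satisfy $V(K)\geq V(H)$. For $t>1$, Theorem~\ref{thm-main}(i) gives
$tK\in\conv\cO(H)$, and so $W(tK)\geq W(H)$. The function
$t\mapsto W(tK)$ is finite and concave on $(0,\infty)$, hence
continuous. Therefore $W(K)\geq W(H)$. This shows that $W=w\circ V$ for
a non-decreasing function $w$. If $W$ is homogeneous, then $w$ is
linear.

Let $W:\cA\to\R$ be convex and invariant, and fix a function $H$ that
changes sign. By Theorem~\ref{thm-main}(iii), $W\leq W(H)$ on all of
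$\cA$. A convex function that is bounded above on a line is constant on
it, so $W$ is constant.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor-sets}]
By Theorem~\ref{thm-main}(iii), no element of $\cC$ changes sign.
Suppose that $\cC$ contains non-zero functions $H_1\geq0$ and
$H_2\leq0$. For any $F\in\cA$ and a large constant $T$, parts (i) and
(ii) of the theorem give $F\pm T\in\cC$, and hence $F\in\cC$. This is
excluded. So, up to sign, $\cC\subset\overline{\cA^+}$.

Put $c=\inf_\cC V$. If $V(K)>c$, there is $H\in\cC$ with $V(H)<V(K)$.
We may take $H\neq0$, for if $0\in\cC$, then $\cC$ contains all small
positive multiples of its elements. Theorem~\ref{thm-main} now gives
$K\in\cC$. Finally, for a cone one has $c=0$, and an open subset of
$\cA$ contained in $\overline{\cA^+}$ lies in $\cA^+$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor-Moser}]
Write $\beta=\alpha/H$, so that $V(H)=V(1)$. By
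Theorem~\ref{thm-approx}(i) we have $1\in\cC(H)$. Hence there are
$H_k=(g_k^{-1})_*H$ with $\limsup\int H_k\,d\mu\leq\mu(M)$. On the
other hand, $\int H_k^{-n}d\mu=\mu(M)$ for all $k$. The function
$$ \eta(t)=t+\tfrac1n\,t^{-n}-\tfrac{n+1}{n},\qquad t>0, $$
is non-negative and vanishes only at $t=1$. By the above,
$\int\eta(H_k)\,d\mu\to0$. Comparing growth at $0$ and at $\infty$, we
see that for each $\epsilon>0$ there is $C_\epsilon$ with
$$ |t-1|+|t^{-1}-1|^n\leq\epsilon+C_\epsilon\,\eta(t)
   \qquad\text{for all }t>0 . $$
Thus $H_k\to1$ in $L^1$ and $1/H_k\to1$ in $L^n$. It remains to note
that $g_k^*\beta=\alpha/H_k$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor-rep}]
Suppose that $A(H)\geq-m$, where $m\geq0$. The set
$\{F \,|\, A(F)\geq-m\}$ is convex and invariant, and contains $0$ and
$H$. By Corollary~\ref{cor-sets} it contains one of the cones
$\pm\cA^+$. By scaling, one of the maps $B=\pm A$ satisfies $B(K)\geq0$
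for all $K>0$.

Consider the seminorm $|v|_1=\langle B(1)v,v\rangle^{1/2}$ on $\cD$. We
have $\pm B(F)\leq\|F\|_\infty B(1)$, so by polarization
\begin{equation}\label{eq-form}
 |\langle B(F)v,w\rangle|\leq\|F\|_\infty\,|v|_1\,|w|_1 .
\end{equation}
Fix $v\in\cD$, and let $w=B(K)v$ with $K\in\cA$. Since $\{1,K\}=RK$, we
have $B(1)w=B(K)B(1)v\pm iB(RK)v$. Pairing this with $w$ and
using~\eqref{eq-form}, we get
$$ |w|_1\leq\|K\|_\infty\,|B(1)v|_1+\|RK\|_\infty\,|v|_1 . $$
A second use of~\eqref{eq-form} gives a constant $C_v$ such that, for
all $F,K\in\cA$,
\begin{equation}\label{eq-comm}
\begin{split}
 |\langle B(\{F,K\})v,v\rangle|&\leq2\,|\langle B(F)v,B(K)v\rangle|\\
 &\leq C_v\,\|F\|_\infty\bigl(\|K\|_\infty+\|RK\|_\infty\bigr).
\end{split}
\end{equation}

We test this on the oscillating pair familiar from $C^0$ symplectic
topology. Let $a\neq0$ be compactly supported in a Darboux chart. As
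$n\geq2$, we may take $F=a\cos(kx_1)$ and $K=a\sin(kx_1)$. Since
$Rx_1=0$, the right-hand side of~\eqref{eq-comm} is bounded
independently of $k$, while
$$ \{F,K\}=d\alpha(Z_F,Z_K)=-k\,a\,\partial_{y_1}a . $$
Letting $k\to\infty$ gives $\langle B(a\,\partial_{y_1}a)v,v\rangle=0$
for every $v$. So the kernel of $A$ contains the function
$a\,\partial_{y_1}a$, which changes sign. The kernel is an invariant
subspace, and by Theorem~\ref{thm-main}(iii) it is all of $\cA$.
\end{proof}

\section{Appendix}

It remains to justify Remark~\ref{rmk-number}. Let $n\geq2$, and let
$M=S^{2n-1}\subset\mathbb C^n$ carry its standard contact form. For
$b>1$ set
$$ H_b=b\,|z_1|^2+b^{-1}|z_2|^2+|z_3|^2+\dots+|z_n|^2 . $$

\begin{proposition}
One has $V(H_b)=V(1)$, and $\max g_*H_b\geq b$ for every $g\in G$.
Consequently, the constant $1$ is not a uniform limit of elements of
$\cO(H_b)$, and any expression of the constant $2$ as a convex
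combination of elements of $\cO(H_b)$ has at least $b/2$ terms.
\end{proposition}

\begin{proof}
For $H\in\cA^+$ let
$D_H=\{rp \,|\, p\in S^{2n-1},\ r\geq0,\ r^2H(p)\leq1\}$. The volume of
$D_H$ is a fixed multiple of $\int H^{-n}d\mu$. The ellipsoid $D_{H_b}$
has the volume of the unit ball, so $V(H_b)=V(1)$.

An element $g\in G$ lifts to the symplectomorphism
$rp\mapsto r\lambda_g(p)^{-1/2}g(p)$ of $\mathbb C^n\setminus\{0\}$,
which maps $\partial D_H$ to $\partial D_{g_*H}$. This lift is
generated by a time-dependent $2$-homogeneous Hamiltonian. Cutting the
Hamiltonian off in a small enough neighborhood of the origin, we get a
symplectomorphism of $\mathbb C^n$ that maps $D_H$ onto $D_{g_*H}$.

Let $m=\max g_*H_b$. Then $D_{g_*H_b}$ contains the ball of radius
$m^{-1/2}$, whereas $D_{H_b}$ lies in the cylinder
$\{|z_1|\leq b^{-1/2}\}$. By the non-squeezing theorem~\cite{Gr}, a
ball embeds symplectically in such a cylinder only if its radius does
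not exceed that of the cylinder. Hence $m\geq b$.

Finally, if $2=\sum_{i=1}^Nt_i(g_i)_*H_b$ is a convex combination, then
some $t_i$ is at least $1/N$, and so $2\geq b/N$.
\end{proof}

\end{document}
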